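\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\finv}{\overline{f}}
\newcommand{\dfn}{\textbf}

\title{A short proof of the ergodic theorems along trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the backward ergodic theorem of Tserunyan and Zomback, and of their
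pointwise ergodic theorems along trees for probability-measure-preserving (pmp) actions and
boundary actions of free groups. The supremum of the weighted sums of a function over all trees
of a given height obeys a one-line recursion. Integrating this recursion, as in the
Garsia--Neveu approach to Birkhoff's theorem, bounds the sums over all trees at once, and no
tiling is needed. For pmp actions of free groups with the uniform weights, the proof also
dispenses with the boundary, weak mixing, and the maximal inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Birkhoff's theorem \cite{Bir}, the averages of an integrable function $f$ along almost every
forward orbit of a probability-measure-preserving (pmp) transformation converge to the
conditional expectation of $f$ on the invariant sets. Grigorchuk \cite{Gri} and Nevo and Stein
\cite{NS} proved an analogue for pmp actions of free groups, with weighted averages over balls.
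Tserunyan and Zomback \cite{TZ} then showed that the balls may be replaced by arbitrary finite
subtrees of the Cayley graph that contain the identity. They derived this from their main result,
a backward ergodic theorem for a single transformation, which they proved by a tiling argument.

\subsection{Results}

We reprove the following three results, which are Theorems 1.1--1.3 of \cite{TZ}. In them,
$(X,\mu)$ is a standard probability space, and $\finv$ is the conditional expectation of $f$ on
the Borel sets invariant under the action or transformation at hand. Limits over trees are
uniform: at the given point $x$, the error is as small as we like for \emph{all} trees of large
enough weight.

Let $\F_r$ be the free group of rank $r$. The \dfn{uniform Markov measure} $\m_u$ gives weight
$1$ to the identity and weight $\frac{1}{2r(2r-1)^{\ell-1}}$ to each reduced word of length
$\ell\ge1$.

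\begin{theorem}[Pmp actions of free groups]\label{thm:free}
Let $2\le r<\infty$, let $\F_r\curvearrowright(X,\mu)$ be a pmp action, and let
$f\in L^1(X,\mu)$. Then for a.e.\ $x\in X$,
\[
\frac{1}{\m_u(\tau)}\sum_{w\in\tau}f(w\cdot x)\,\m_u(w)\to\finv(x)
\quad\text{as }\m_u(\tau)\to\infty,
\]
where $\tau$ runs over the finite subtrees of the left Cayley graph that contain the identity.
\end{theorem}

We also prove the extension to other Markov measures given in \cite[Theorem 6.2]{TZ}; see
Theorem~\ref{thm:markov}. The notation in the next statement is recalled in
Section~\ref{subsec:markov}.

\begin{theorem}[Boundary actions of free groups]\label{thm:boundary}
Let $1\le r\le\infty$, let $\m$ be a stationary Markov measure supported on reduced words, and
let $f\in L^1(\partial\F_r,\Prob_\m)$. Then for a.e.\ $x=x_0x_1\cdots\in\partial\F_r$,
\[
\frac{1}{\m(\tau x_0)}\sum_{w\in\tau}f(w\cdot x)\,\m(wx_0)\to\finv(x)
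\quad\text{as }\m(\tau x_0):=\sum_{w\in\tau}\m(wx_0)\to\infty,
\]
where $\tau$ runs over the finite-height subtrees of the left Cayley graph that contain the
identity and omit $x_0^{-1}$.\footnote{In the arXiv version of \cite{TZ} the growth condition is
printed with $\m_u(\tau)$ or $\m(\tau)$, while the proof there uses $\m(\tau x_0)$. For $\m=\m_u$
these conditions are equivalent. In general $\m(\tau x_0)$ is the right quantity: if $\m(ax_0)=0$,
the words ending in $a$ contribute nothing to the average, however many of them $\tau$ contains.}
\end{theorem}

For a transformation $T$, a \dfn{tree of finite height behind $x$} is a set
$\tau_x\subseteq\bigcup_{i\le n}T^{-i}(x)$, for some $n$, that contains $x$ and contains $T(y)$
for each of its points $y\neq x$. It may be infinite.

\begin{theorem}[Backward ergodic theorem along trees]\label{thm:backward}
Let $T$ be an aperiodic countable-to-one pmp Borel transformation of $(X,\mu)$, let $\rho$ be the
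Radon--Nikodym cocycle of its orbit equivalence relation, and let $f\in L^1(X,\mu)$. Then for
a.e.\ $x\in X$ the sums below converge absolutely, and
\[
\frac{1}{\rho_x(\tau_x)}\sum_{y\in\tau_x}f(y)\rho_x(y)\to\finv(x)
\quad\text{as }\rho_x(\tau_x):=\sum_{y\in\tau_x}\rho_x(y)\to\infty,
\]
where $\tau_x$ runs over the trees of finite height behind $x$.
\end{theorem}

All three are instances of one inequality, Theorem~\ref{thm:walk}, whose proof takes about a page.
The maximal ergodic theorem along trees from \cite{TZ} follows from the same recursion
(Corollary~\ref{cor:maximal}).

\subsection{Context and history}

\subsubsection{Averages over trees}
The proof of Theorem~\ref{thm:backward} in \cite{TZ} first shows, by Poincar\'e recurrence, that
the $\limsup$ of the averages is invariant. It then tiles most of a large complete tree by trees
with bad averages, and reaches a contradiction after truncating $f$. To deduce
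Theorem~\ref{thm:free}, that paper passes to a skew product over the boundary, invokes results of
Kaimanovich and of Glasner and Weiss for the weak mixing of the boundary action, and uses the
ergodic decomposition and the maximal theorem along trees. The only other proof we know is that of
Wang \cite{Wang}, who removes the countable-to-one assumption by combining the tiling method with
Borel fields and the Jankov--von Neumann uniformization theorem; see Remark~\ref{rem:wang}.

\subsubsection{Sources of the method}
The tools used here are classical. The recursion in Lemma~\ref{lem:recursion} is the dynamic
programming equation of optimal stopping \cite{Snell}. Integrating such a recursion is the idea of
Garsia's proof of Hopf's maximal lemma \cite{Gar}, and of Neveu's proof of the ergodic theorem by
the filling scheme \cite{Nev} (see also \cite{Der}). The computation in Lemma~\ref{lem:key} is
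modeled on the proof of Birkhoff's theorem in \cite[Theorem 4.1.2]{KH}. The Markov chain in
Section~\ref{sec:pmp} comes from the work of Grigorchuk \cite{Gri} and Bufetov \cite{Buf}, and our
description of its invariant sets for $\m_u$ is a case of Bufetov's strict irreducibility argument.
Our contribution is the observation that this recursion computes the supremum over all trees, so
that the classical argument proves the theorems of \cite{TZ} directly.

\subsection{A word on the proof}

Let $Pv(x):=\sum_{y\in T^{-1}(x)}v(y)\rho_x(y)$, and let $u_n(x)$ be the supremum of
$\sum_{y\in\tau}g(y)\rho_x(y)$ over the trees $\tau$ behind $x$ with at most $n$ levels, the empty
tree included. The branches of a tree can be chosen independently of each other, so
\[
u_{n+1}=(g+Pu_n)^+ .
\]
The set $A$ where $u_n\to\infty$ is invariant. On $A$, the difference $u_{n+1}-Pu_n$ tends to $g$,
and its integral over $A$ is nonnegative because $P$ preserves integrals. For $g=f-\finv-\e$ this
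forces $A$ to be null. So at almost every point the sums of $g$ over all trees have a common upper
bound, and dividing by the weight of the tree gives the theorem.

\subsubsection*{Organization}
Section~\ref{sec:prelim} sets up notation that covers the three theorems at once, and
Section~\ref{sec:main} carries out the argument above. In Section~\ref{sec:backward} we read off
Theorems~\ref{thm:backward} and~\ref{thm:boundary}, and in Section~\ref{sec:pmp},
Theorem~\ref{thm:free} and its extension.

\section{Preliminaries}\label{sec:prelim}

We put $t^+:=\max\{t,0\}$ and $0\cdot\infty:=0$. Integrable functions are real-valued and defined
everywhere. In this section and the next, $(X,\mu)$ is any probability space and $S$ is a countable
alphabet.

\subsection{Stationary walks}

\begin{defn}
A \dfn{stationary walk} on $(X,\mu)$ consists of a measurable map $x\mapsto ax$ from $X$ to $X$ and
a measurable function $p_a:X\to[0,\infty)$ for each $a\in S$, such that the operator
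$Pv(x):=\sum_{a\in S}p_a(x)v(ax)$ satisfies
\begin{equation}\label{eq:stationary}
P1=1\text{ a.e.}\qquad\text{and}\qquad\int Pv\,d\mu=\int v\,d\mu
\ \text{ for all measurable }v:X\to[0,\infty].
\end{equation}
\end{defn}

Thus the walk steps from $x$ to $ax$ with probability $p_a(x)$. Finite words in $S$ act from right
to left: the empty word $\emptyset$ fixes $x$ and has $p_\emptyset:=1$, while
\[
(wa)x:=w(ax),\qquad p_{wa}(x):=p_a(x)\,p_w(ax).
\]
In particular, $P^nv(x)=\sum_{|w|=n}p_w(x)v(wx)$.

\subsection{Invariant sets}

A measurable function $h$ is \dfn{invariant} if for a.e.\ $x$ we have $h(ax)=h(x)$ whenever
$p_a(x)>0$. A measurable set $A$ is invariant if $\one_A$ is; since $P1=1$ a.e., this is the same as
$P\one_A=\one_A$ a.e. The invariant sets form a $\sigma$-algebra, and $\finv$ denotes the conditional
expectation of $f$ on it. The function $\finv$ is invariant, because the sets $\{\finv<q\}$,
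$q\in\mathbb{Q}$, are. Moreover, for a.e.\ $x$,
\begin{equation}\label{eq:constant}
\finv(wx)=\finv(x)\quad\text{for every word $w$ with }p_w(x)>0.
\end{equation}
Indeed, let $N$ be the null set where the invariance of $\finv$ fails. By \eqref{eq:stationary},
$P^n\one_N=0$ a.e.\ for all $n\ge0$. So for a.e.\ $x$ no point $wx$ with $p_w(x)>0$ lies in $N$, and
\eqref{eq:constant} follows by induction on the length of $w$.

\subsection{Trees}

A \dfn{tree} is a set $\tau$ of finite words, possibly empty, that contains all suffixes of its
words. The \dfn{sum} of $f$ over $\tau$ and the \dfn{weight} of $\tau$ at $x$ are
\[
\Sigma_\tau f(x):=\sum_{w\in\tau}f(wx)\,p_w(x),\qquad p_\tau(x):=\sum_{w\in\tau}p_w(x).
\]
Since $P^n1=1$ a.e., for a.e.\ $x$ all trees of finite height (that is, with words of bounded length)
have finite weight.

\section{The recursion and the ergodic theorem for walks}\label{sec:main}

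Fix a stationary walk. For $g\in L^1(X,\mu)$, let $u_n(x)$ be the supremum of $\Sigma_\tau g(x)$ over
the finite trees $\tau$ whose words have length less than $n$. Then $0=u_0\le u_1\le\cdots$, and
$u:=\lim_n u_n$ is the supremum of $\Sigma_\tau g$ over all finite trees.

\begin{lemma}[Recursion]\label{lem:recursion}
For every $n$, we have $u_{n+1}=(g+Pu_n)^+$, and $u_n$ is integrable.
\end{lemma}

\begin{proof}
The nonempty trees in the definition of $u_{n+1}$ are exactly the sets
$\tau=\{\emptyset\}\cup\{wa:a\in S,\ w\in\tau_a\}$, where the $\tau_a$ are trees as in the definition
of $u_n$, all but finitely many of them empty. For such $\tau$,
\[
\Sigma_\tau g(x)=g(x)+\sum_{a\in S}p_a(x)\,\Sigma_{\tau_a}g(ax).
\]
Taking the supremum over each $\tau_a$ separately gives $g(x)+Pu_n(x)$, and the empty tree gives $0$.
Integrability follows by induction from \eqref{eq:stationary} and $u_{n+1}\le|g|+Pu_n$.
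\end{proof}

\begin{lemma}\label{lem:key}
The set $A:=\{u=\infty\}$ is invariant, and $\int_A g\,d\mu\ge0$.
\end{lemma}

\begin{proof}
By monotone convergence, $Pu_n\uparrow Pu$ and $u=(g+Pu)^+$, so $A=\{Pu=\infty\}$. If
$P\one_A(x)>0$ then $Pu(x)=\infty$, that is, $x\in A$. Hence $P\one_A\le\one_A$ a.e. The two sides
have the same integral, so they are equal a.e., and $A$ is invariant.

By invariance, $\one_A\,Pu_n=P(\one_A u_n)$ a.e., so $\int_A Pu_n\,d\mu=\int_A u_n\,d\mu$. Therefore
\[
0\le\int_A(u_{n+1}-u_n)\,d\mu=\int_A(u_{n+1}-Pu_n)\,d\mu=\int_A\max\{g,-Pu_n\}\,d\mu .
\]
The last integrand is at most $|g|$ in absolute value, and it tends to $g$ on $A$ because
$Pu_n\to\infty$ there. Dominated convergence gives $\int_A g\,d\mu\ge0$.
\end{proof}

\begin{theorem}[Ergodic theorem along trees for walks]\label{thm:walk}
Let $f\in L^1(X,\mu)$. For a.e.\ $x$ and every $\e>0$ there is $C=C(x,\e)<\infty$ such that, for every
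tree $\tau$ with $p_\tau(x)<\infty$, the sum $\Sigma_\tau f(x)$ converges absolutely and
\begin{equation}\label{eq:main}
\bigl|\Sigma_\tau f(x)-\finv(x)\,p_\tau(x)\bigr|\le\e\,p_\tau(x)+C .
\end{equation}
In particular, $\Sigma_\tau f(x)/p_\tau(x)\to\finv(x)$ as $p_\tau(x)\to\infty$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:key} to $g:=f-\finv-\e$. As $A$ is invariant, we get
$0\le\int_A g\,d\mu=-\e\mu(A)$, so $u<\infty$ a.e. By \eqref{eq:constant}, for a.e.\ $x$ and all
finite trees $\tau$,
\[
\Sigma_\tau f(x)-\finv(x)\,p_\tau(x)-\e\,p_\tau(x)=\Sigma_\tau g(x)\le u(x)<\infty .
\]
Doing the same for $-f$, and letting $\e$ run through $1,\frac12,\frac13,\dots$, proves
\eqref{eq:main} for finite trees.

Any tree of finite weight is an increasing union of finite trees. The finite case for $|f|$ bounds
the sums of $|f|$ over these, so $\Sigma_\tau f(x)$ converges absolutely and \eqref{eq:main} passes
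to the limit.
\end{proof}

The next statement is not used in the rest of the paper.

\begin{cor}[Maximal ergodic theorem along trees]\label{cor:maximal}
Let $f\in L^1(X,\mu)$, and let $f^*(x)$ be the supremum of $\Sigma_\tau f(x)/p_\tau(x)$ over the
nonempty trees of finite height. Then $\int_{\{f^*>\lambda\}}(f-\lambda)\,d\mu\ge0$ for every
$\lambda\in\R$.
\end{cor}

\begin{proof}
Take $g:=f-\lambda$. By absolute convergence, finite trees suffice to compute $f^*$ a.e., so
$\{f^*>\lambda\}=\bigcup_n\{u_n>0\}$ modulo a null set. Lemma~\ref{lem:recursion} gives
$u_{n+1}-Pu_n\le g\one_{\{u_{n+1}>0\}}$ a.e., and the left side has nonnegative integral. Let
$n\to\infty$.
\end{proof}

\section{Applications to transformations and shift maps}\label{sec:backward}

In the two applications of this section, each step of the walk is undone by a transformation. This
identifies the invariant sets.

\begin{lemma}\label{lem:inverse}
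Suppose that $T:X\to X$ is pmp and that $T(ax)=x$ whenever $p_a(x)>0$. Then a measurable set is
invariant for the walk if and only if it agrees modulo a null set with a measurable $B$ such that
$T^{-1}B=B$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:stationary} to $v:=|\one_A-\one_A\circ T|$ gives
\[
\mu(A\mathbin{\triangle}T^{-1}A)=\int\sum_{a\in S}p_a(x)\,|\one_A(ax)-\one_A(x)|\,d\mu(x).
\]
So $A$ is invariant exactly when $A=T^{-1}A$ modulo a null set, and then $B:=\limsup_nT^{-n}A$ works.
\end{proof}

\subsection{The backward ergodic theorem}

The \dfn{orbit equivalence relation} $E_T$ relates $x$ and $y$ when $T^nx=T^my$ for some $n,m$. Its
\dfn{Radon--Nikodym cocycle} is a Borel function $(x,y)\mapsto\rho_x(y)>0$ on $E_T$ such that
$\rho_x(y)\rho_y(z)=\rho_x(z)$ and
\begin{equation}\label{eq:RN}
\int_{\gamma(D)}v\,d\mu=\int_D v(\gamma x)\,\rho_x(\gamma x)\,d\mu(x)
\end{equation}
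for all Borel $v\ge0$ and all Borel injections $\gamma:D\to X$ with graph in $E_T$
\cite[Section 8]{KM}. As in \cite{TZ}, the statement of Theorem~\ref{thm:backward} presupposes that a
null set has been discarded, if necessary, so that $\rho$ exists.

\begin{proof}[Proof of Theorem~\ref{thm:backward}]
By the Luzin--Novikov theorem \cite[Theorem 18.10]{Kec}, $X$ has a countable Borel partition
$(X_a)_{a\in S}$ such that $T$ maps each $X_a$ Borel isomorphically onto a Borel set. For
$x\in T(X_a)$, let $ax$ be the preimage of $x$ in $X_a$ and put $p_a(x):=\rho_x(ax)$. For other $x$,
put $ax:=x$ and $p_a(x):=0$.

By \eqref{eq:RN}, $\int Pv\,d\mu=\sum_a\int_{X_a}v\,d\mu=\int v\,d\mu$. For Borel $B$ we have
$P\one_{T^{-1}B}=\one_B\,P1$, so $\int_BP1\,d\mu=\mu(T^{-1}B)=\mu(B)$, and hence $P1=1$ a.e. Thus we
have a stationary walk, and by Lemma~\ref{lem:inverse} the two meanings of $\finv$ agree.

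The map $w\mapsto wx$ is a bijection from the words of length $n$ with $p_w(x)>0$ onto $T^{-n}(x)$,
and for these words $p_w(x)=\rho_x(wx)$ by the cocycle identity. The sets $T^{-n}(x)$ are disjoint by
aperiodicity, and deleting the first letter of $w$ corresponds to applying $T$. So a tree $\tau_x$ of
finite height behind $x$ corresponds to the tree $\tau:=\{w:p_w(x)>0,\ wx\in\tau_x\}$ of finite height,
with the same sum and the same weight. Theorem~\ref{thm:walk} applies.
\end{proof}

\begin{remark}\label{rem:wang}
The same argument gives the extension in \cite{Wang} to an arbitrary pmp Borel transformation $T$.
Let $(\mu_x)$ be the disintegration of $\mu$ over $T$, put $Pv(x):=\int v\,d\mu_x$, and let $\mu_x^i$
be the measure $v\mapsto P^iv(x)$. Take $g:=f-\finv-\e$ with $\finv\circ T=\finv$, and \emph{define}
$u_n$ by the recursion, starting from $u_0:=0$. The proof of Lemma~\ref{lem:key} shows that
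$P\one_A=\one_A$ a.e.\ and $\int_A g\,d\mu\ge0$. Then
$\mu(A\cap T^{-1}A)=\int_AP\one_A\,d\mu=\mu(A)$, so $A$ is $T$-invariant modulo a null set, and
$u<\infty$ a.e.\ as before. A tree is now a sequence of Borel sets $E_0=\{x\},E_1,\dots,E_{n+1}=\emptyset$
with $E_{i+1}\subseteq T^{-1}E_i$. For a.e.\ $x$ and every such tree, the inequality
$g\le u_{n+1-i}-Pu_{n-i}$ gives
\[
\int_{E_i}g\,d\mu_x^i\le\int_{E_i}u_{n+1-i}\,d\mu_x^i-\int_{E_{i+1}}u_{n-i}\,d\mu_x^{i+1}
\qquad(0\le i\le n),
\]
with all terms finite. Summing, $\sum_i\int_{E_i}g\,d\mu_x^i\le u(x)$, which is the required bound.
\end{remark}

\subsection{Preliminaries on Markov measures}\label{subsec:markov}

From now on, $S$ consists of the free generators of $\F_r$ and their inverses, and juxtaposition of
words means concatenation without cancellation. The subtrees of the left Cayley graph containing the
identity are exactly the nonempty trees, in the sense of Section~\ref{sec:prelim}, that consist of
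reduced words.

Let $Q$ be a stochastic matrix on $S$, and let $\pi$ be a probability vector with positive entries
such that $\pi Q=\pi$. The associated \dfn{stationary Markov measure} is given by $\m(\emptyset):=1$
and $\m(a_1\cdots a_n):=\pi(a_1)Q(a_1,a_2)\cdots Q(a_{n-1},a_n)$. For all words $v,w$ and letters $c$,
\begin{equation}\label{eq:markov}
\sum_{a\in S}\m(aw)=\m(w)=\sum_{b\in S}\m(wb),\qquad \m(vcw)\,\m(c)=\m(vc)\,\m(cw).
\end{equation}
We assume that $\m$ is supported on reduced words, that is, $Q(a,a^{-1})=0$ for all $a$. The measure
$\m_u$ is the case $\pi(a)=\frac1{2r}$ and $Q(a,b)=\frac1{2r-1}$ for $b\ne a^{-1}$.

The \dfn{boundary} $\partial\F_r$ is the space of infinite reduced words, on which $\F_r$ acts by
concatenating and then reducing. It carries the probability measure $\Prob_\m$ that gives mass $\m(w)$
to the set $[w]$ of words beginning with $w$. By \eqref{eq:markov}, the shift
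$\sigma(x):=x_0^{-1}\cdot x$ preserves $\Prob_\m$.

\subsection{Boundary actions of free groups}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let the letter $a$ act by $x\mapsto a\cdot x$, and put $p_a(x):=\m(ax_0)/\m(x_0)$. If $p_a(x)>0$ then no
cancellation occurs in $a\cdot x$, so $\sigma(a\cdot x)=x$. By \eqref{eq:markov}, we have $P1=1$ and
$p_w(x)=\m(wx_0)/\m(x_0)$, as well as $\int_{[w]}p_a\,d\Prob_\m=\m(aw)$ for nonempty $w$. The last
identity says that $x\mapsto a\cdot x$ pushes $p_a\,d\Prob_\m$ forward to the restriction of $\Prob_\m$
to $[a]$. Summing over $a$ gives \eqref{eq:stationary}.

For any $a\in S$ and $x\in\partial\F_r$, the shift sends one of the points $x$ and $a\cdot x$ to the
other. Hence $\sigma^{-1}B=B$ if and only if $B$ is $\F_r$-invariant, and by Lemma~\ref{lem:inverse}
the two meanings of $\finv$ agree. The claim is now Theorem~\ref{thm:walk}.
\end{proof}

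\section{Application to pmp actions of free groups}\label{sec:pmp}

The boundary action on $(\partial\F_r,\Prob_\m)$ is \dfn{weakly mixing} if its product with every
ergodic pmp action of $\F_r$ is ergodic. Case (a) below is Theorem~\ref{thm:free}, and case (b) is
\cite[Theorem 6.2]{TZ}. We treat (a) separately because its proof needs nothing about the boundary.
For a study of the hypothesis in (b), see \cite{TZ2}.

\begin{theorem}\label{thm:markov}
Let $2\le r<\infty$, and let $\m$ be a stationary Markov measure supported on reduced words. Suppose that
\begin{enumerate}
\item[(a)] $\m=\m_u$, or
\item[(b)] the action of $\F_r$ on $(\partial\F_r,\Prob_\m)$ is weakly mixing.
\end{enumerate}
Then Theorem~\ref{thm:free} holds with $\m$ in place of $\m_u$.
\end{theorem}

Fix a pmp action $\F_r\curvearrowright(X,\mu)$. We use the walk on $(X\times S,\mu\times\pi)$ that
remembers the last letter applied:
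\[
a(x,b):=(a\cdot x,a),\qquad p_a(x,b):=\frac{\m(ab)}{\m(b)} .
\]
By \eqref{eq:markov}, $P1=1$ and $p_w(x,b)=\m(wb)/\m(b)$. The walk is stationary because each $a$
preserves $\mu$:
\[
\int Pv\,d(\mu\times\pi)=\sum_{a,b\in S}\m(ab)\int v(a\cdot x,a)\,d\mu(x)
=\sum_{a\in S}\pi(a)\int v(x,a)\,d\mu(x).
\]

\begin{lemma}\label{lem:product}
Under (a) or (b), the invariant sets of this walk are, modulo null sets, the sets $B\times S$ with $B$
an $\F_r$-invariant Borel set.
\end{lemma}

\begin{proof}
Let $A\subseteq X\times S$ be Borel and put $A_b:=\{x:(x,b)\in A\}$. Invariance of $A$ means that
\begin{equation}\label{eq:sections}
A_b=a^{-1}\cdot A_a\ \text{ modulo a $\mu$-null set, whenever }\m(ab)>0 .
\end{equation}
This holds for the sets $B\times S$ in the statement. Conversely, assume \eqref{eq:sections}. It suffices
to show that all $A_b$ agree modulo null sets. Indeed, for each $a$ there is $b$ with $\m(ab)>0$, so the
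common set is then a.e.\ invariant under every generator, and its $\F_r$-saturation serves as $B$.

\emph{Case} (a). Given $b,c\in S$, choose $a\notin\{b^{-1},c^{-1}\}$, which is possible as $|S|\ge4$.
Then $A_b=a^{-1}\cdot A_a=A_c$ modulo null sets.

\emph{Case} (b). Suppose first that $\mu$ is ergodic. On $X\times\partial\F_r$, define
\[
T(x,y):=y_0^{-1}\cdot(x,y),\qquad h(x,y):=\one_A(x,y_0).
\]
The map $T$ takes $y$ to $\sigma(y)$ and moves $x$ by one of finitely many measure-preserving maps, so
preimages of $(\mu\times\Prob_\m)$-null sets are null. Since $\m(y_0y_1)>0$ a.e., \eqref{eq:sections}
gives $h\circ T=h$ a.e. Thus $h$ agrees a.e.\ with $\limsup_nh\circ T^n$. The latter function is
invariant under the diagonal action, because for each $a\in S$, the map $T$ sends one of $(x,y)$ and
$a\cdot(x,y)$ to the other. By weak mixing, $h$ is a.e.\ constant. So the $A_b$ are all null or all
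conull.

In general, the ergodic decomposition theorem \cite[Theorem 3.3]{KM} writes $\mu$ as an integral of
ergodic $\F_r$-invariant probability measures $\eta$. For almost every $\eta$, \eqref{eq:sections} holds
with $\eta$ in place of $\mu$, so $\eta(A_b\mathbin{\triangle}A_c)=0$ for all $b,c$ by the ergodic case.
Integrating gives $\mu(A_b\mathbin{\triangle}A_c)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Put $F(x,b):=f(x)$. By Lemma~\ref{lem:product}, $\overline F(x,b)=\finv(x)$ a.e. For a.e.\ $x$,
Theorem~\ref{thm:walk} holds for $F$ at each of the finitely many points $(x,b)$. Fix such an $x$ and
$\e>0$, and let $C$ be the largest of the corresponding constants. By \eqref{eq:markov},
$\m(w)=\sum_b\pi(b)\,p_w(x,b)$ for every word $w$. Hence, for every finite tree $\tau$,
\begin{align*}
\Bigl|\sum_{w\in\tau}f(w\cdot x)\,\m(w)-\finv(x)\,\m(\tau)\Bigr|
&=\Bigl|\sum_{b\in S}\pi(b)\bigl(\Sigma_\tau F(x,b)-\finv(x)\,p_\tau(x,b)\bigr)\Bigr|\\
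\bigl[\text{by \eqref{eq:main}}\bigr]\quad
&\le\sum_{b\in S}\pi(b)\bigl(\e\,p_\tau(x,b)+C\bigr)=\e\,\m(\tau)+C .
\end{align*}
After dividing by $\m(\tau)$, the error is at most $2\e$ as soon as $\m(\tau)\ge C/\e$.
\end{proof}

\end{document}
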